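# Intervals in sums of multiple zeta-star Cantor sets: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every real number greater than 1 is a unique multiple zeta-star value of infinite depth. Let $T_p$ and $D_q$ be the sets of numbers whose indices are all at least $p$, respectively at most $q$. J. Li computed the dimension of $T_p$, bounded that of $D_q$ from below, and asked which sums of two such sets have interior points. We prove that this happens exactly when the two dimensions add up to more than 1, and we list all cases. The same holds for differences, products and quotients. This disproves two conjectures of Li and Yang. We also compute the dimensions of these sets and of their sums for arbitrary sets of allowed indices. The main tool is a theorem on missing-digit Cantor sets in a common base: if $\dim K+\dim K'>1$, then $K+\lambda K'$ stably contains an interval for an open dense set of $\lambda$.

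## 1. Introduction

For positive integers $k_1,\dots,k_r$ with $k_1\ge2$, let
$$\zeta^\star(k_1,\dots,k_r)=\sum_{n_1\ge\dots\ge n_r\ge1}n_1^{-k_1}\cdots n_r^{-k_r}.$$
Let $\mathcal T$ be the set of infinite sequences of positive integers with $k_1\ge2$, other than $(2,1,1,\dots)$. Li [L1, Theorem 1.3] and Hirose–Murahara–Onozuka [HMO] proved that
$$\eta(\mathbf k)=\lim_{r\to\infty}\zeta^\star(k_1,\dots,k_r)$$
is a bijection $\mathcal T\to(1,\infty)$. At the first place where two sequences differ, the smaller entry gives the larger value.

For $A\subset\mathbb N=\{1,2,\dots\}$ with at least two elements, put $X_A=\eta(\mathcal T\cap A^{\mathbb N})$, and define $d_A\in(0,1]$ by
$$\sum_{k\in A}2^{-kd_A}=1.$$
For $p,q\ge2$ write $T_p=X_{\{p,p+1,\dots\}}$ and $D_q=X_{\{1,\dots,q\}}$. Throughout, $\dim$ is Hausdorff dimension.

### Previous results

Li [L1, Theorem 1.5] proved $\dim X_A=d_A$ for $A=\{p,p+1,\dots\}$ and $A=\{p,\dots,q\}$ with $p\ge2$, and gave a lower bound for $\dim D_q$. He asked whether $T_p+T_q$, $D_p+D_q$ and $T_p+D_q$ have interior points [L1, Remark 4.4].

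Li and Yang [LY1, LY2] used gap and thickness estimates to prove the following.

- $D_p+D_q$ and $D_q\cdot D_q$ are half-lines.
- $\overline{T_p}+D_q$ is an interval if and only if $p\le q$.
- $\overline{T_p}+\overline{T_q}$ is never an interval.

As they point out, the negative statements do not decide whether the sums *contain* intervals. They conjectured that $\overline{T_p}+\overline{T_p}$ has empty interior for every $p\ge2$, and that $\overline{T_2}+\overline{T_2}$ has measure zero [LY1, Conjectures 1.5 and 1.6].

The derivative of $\eta$ in binary coordinates was found in [HMO] and studied in detail in [L2].

### New results

Call $F\in C^2((0,\infty)^2)$ *nondegenerate* if neither $F_x$ nor $F_y$ vanishes anywhere. Examples are $x+y$, $x-y$, $xy$ and $x/y$. Below, $F$ is nondegenerate and $A,B\subset\mathbb N$ each have at least two elements.

**Theorem 1.** We have $\dim X_A=d_A$ and $\dim F(X_A\times X_B)=\min(1,d_A+d_B)$.

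**Theorem 2.** Suppose that $d_A+d_B>1$ and that one of the following holds:

- (a) $A$ or $B$ contains $\{1,2\}$;
- (b) $A$ or $B$ contains $\{2,3,4,5\}$;
- (c) both $A$ and $B$ contain every integer $k\ge4$.

Then the interior of $F(X_A\times X_B)$ is dense in $F(X_A\times X_B)$.

Let $\tau_q\in(1,2)$ be the root of $x^q=x^{q-1}+\dots+x+1$. Theorem 1 gives $\dim D_q=\log_2\tau_q$. The two theorems answer Li's question completely.

**Corollary 3.** Let $X,Y$ be any two of the sets $T_p,D_q$. Then $F(X\times Y)$ has an interior point if and only if $\dim X+\dim Y>1$. Otherwise it has dimension less than 1. Explicitly:

| Pair | Interior points exist exactly when |
|---|---|
| $D_p,\ D_q$ | always |
| $T_p,\ T_q$ with $p\le q$ | $p=2,\ q\le7$, or $p=3,\ q\le4$ |
| $T_p,\ D_q$ | $2^{p-1}<\tau_q^{\,p+q}$ |

The same holds with $\overline{T_p}$ in place of $T_p$.

In the last row, the largest allowed $p$ is $7,30,89,237$ for $q=2,3,4,5$. It is asymptotic to $q\,2^{q+1}\ln2$, whereas the intervals of [LY2] cover $p\le q$.

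Conjecture 1.5 of [LY1] is therefore false for $p=2,3$ and true for $p\ge4$, and Conjecture 1.6 is false. (The single case $T_2+T_2$ can also be extracted from the bridge estimates in [LY2, §4.1].)

The formula $\dim X_A=d_A$ is the easy part, and could also be deduced from the differentiability results of [HMO]. The main work is Theorem 2, which rests on the following result.

**Theorem 4.** Let $M\ge2$ be an integer and let $P,P'\subset\{0,\dots,M-1\}$ satisfy $|P||P'|>M$. Let $K,K'$ be the sets of numbers $\sum_{i\ge1}x_iM^{-i}$ with all digits in $P$, respectively $P'$. Then $K+\lambda K'$ contains an interval for every $\lambda$ in an open dense subset of $\mathbb R$.

This is a statement of the type conjectured by Palis. Moreira and Yoccoz [MY] obtained intervals for generic nonlinear Cantor sets. Takahashi [T] obtained them for homogeneous Cantor sets after a perturbation. Shmerkin and Solomyak [SS] obtained positive measure for $\lambda$ outside a set of dimension zero. In Theorem 4 both Cantor sets are fixed and no thickness is assumed. To my knowledge it is new.

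The idea is as follows. At a suitable rational slope, most digit positions produce a set of integers of almost full dimension, and the remaining positions contain an exact overlap. A tiny change of slope turns the overlap into an independent Cantor summand with a free scaling parameter. Because the first summand is integral and almost full, Fourier analysis then gives a continuous density.

The only deep external input is a theorem of Shmerkin, stated in §3.

## 2. Stable digit sets

For an integer $b\ge2$ and a finite set $\Gamma$ in $\mathbb R$ or $\mathbb R^2$, put
$$\Gamma[b,n]=\Big\{\sum_{i=0}^{n-1}b^ix_i:\ x_i\in\Gamma\Big\}.$$
Let $\mu(b,\Gamma)$ be the law of $\sum_{i\ge1}b^{-i}x_i$, where the $x_i$ are independent and uniform in $\Gamma$. Write $\pi_\lambda(x,y)=x+\lambda y$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$.

The following is a version of the recurrent compact sets of [MY].

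**Definition.** For finite $\Gamma\subset\mathbb R$, the pair $(b,\Gamma)$ is *stable* if there are $\delta>0$ and a nonempty bounded set $W\subset\mathbb R$ such that
$$\text{for every }z\in W\text{ there is }x\in\Gamma\text{ with }\ bz-x+[-\delta,\delta]\subset W. \tag{1}$$

In that case $W$ contains an interval. Iterating (1) shows that every $z\in W$ equals $\sum_{i\ge1}b^{-i}x_i$ for some $x_i\in\Gamma$.

**Lemma 5.** Let $(b,\Gamma)$ be stable, with $W,\delta$ as in (1).

1. $(b,s\Gamma+t)$ is stable for all $s\ne0$ and $t\in\mathbb R$.
2. If every point of $\Gamma$ is within $\delta/2$ of the finite set $\Gamma'$, then $(b,\Gamma')$ is stable.
3. If $\Gamma=G+E$, then $(b,G+b^{-N}E)$ is stable for every integer $N\ge0$.

*Proof.* For part 1 use $sW+t/(b-1)$. For part 2 use $W$ and $\delta/2$.

For part 3 it suffices to treat $N=1$. Put $W'=(G+W)/b$ and take $z'=(g'+z)/b\in W'$. Let $g+e$ be the digit that (1) provides for $z$. Then
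$$bz'-(g'+e/b)=\frac{g+(bz-g-e)}b,$$
and the closed $\delta/b$-neighbourhood of this point lies in $W'$. ∎

**Lemma 6.** Let $x_i$ be independent and identically distributed in a finite set $\Gamma\subset\mathbb R$. If $S=\sum_{i\ge1}b^{-i}x_i$ has a continuous density $f$, then $(b^n,\Gamma[b,n])$ is stable for large $n$.

*Proof.* Suppose $|S|\le R$. Put $\kappa=1/(16R)$ and $W=\{f\ge\kappa\}$. This set is bounded, and it is nonempty because $\max f\ge1/(2R)$.

Let $S_n=\sum_{i\le n}b^{n-i}x_i\in\Gamma[b,n]$. Self-similarity gives $f(z)=b^n\,\mathbb E f(b^nz-S_n)$. By uniform continuity, for large $n$ and all $z\in W$,
$$\mathbb P(|b^nz-S_n|\le R)\le\mathbb P(|z-S|\le2Rb^{-n})\le8Rb^{-n}f(z).$$
Hence
$$f(z)\le8Rf(z)\max_{x\in\Gamma[b,n]}f(b^nz-x).$$
So some $x$ satisfies $f(b^nz-x)\ge2\kappa$. Uniform continuity now supplies $\delta$. ∎

## 3. Proof of Theorem 4

We use the following case of [Sh, Theorem 6.2], which builds on Hochman's work [Ho].

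> **Theorem (Shmerkin).** Let $\Gamma\subset\mathbb R$ be finite. Suppose there is $c>0$ such that, for infinitely many $n$, the $|\Gamma|^n$ sums defining $\Gamma[b,n]$ are pairwise at least $c^n$ apart. Then for every $0<\alpha<\min(1,\log|\Gamma|/\log b)$ there is $C$ with $\mu(b,\Gamma)(I)\le C|I|^\alpha$ for all intervals $I$.

It implies that, for $V\subset\{0,\dots,b-1\}^2$ and irrational $\lambda$,
$$\big(\pi_\lambda\mu(b,V)\big)(I)\le C|I|^\alpha\qquad\text{if }0<\alpha<\min\Big(1,\frac{\log|V|}{\log b}\Big). \tag{2}$$
Indeed, let $q_j$ be the continued fraction denominators of $\lambda$, and choose $n$ with $b^n\le q_j<b^{n+1}$. For integers $0<|y|<b^n$ we have $\|y\lambda\|\ge\|q_{j-1}\lambda\|>1/(2b^{n+1})$. This gives the required separation.

### 3.1. An almost full set of integer digits

**Proposition 7.** Let $G,E\subset\{0,\dots,b-1\}$ satisfy $|E|=b^s$ and $|G|\ge b^{1-\varepsilon}$, where $0<s\le1$ and $\varepsilon=s^2/32$. Let $S\sim\mu(b,G)$ and $S'\sim\mu(b,E)$ be independent. For almost every $\theta\in[1,2]$, the law $\nu_\theta$ of $S+\theta S'$ has a continuous density.

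*Proof.* Let $X_n,Y_n$ be independent and uniform in $G[b,n]$ and $E[b,n]$. Put $\varphi_n(t)=\mathbb Ee^{2\pi itX_n}$ and $\psi_n(t)=\mathbb Ee^{2\pi itY_n}$. These functions have period 1, and
$$\int_0^1|\varphi_n|^2=|G|^{-n},\qquad\int_0^1|\psi_n|^2=b^{-sn},\qquad|\widehat{\nu_\theta}(b^nt)|\le|\varphi_n(t)\psi_n(\theta t)|.$$
For $t\ge1$ we have $\int_1^2|\psi_n(\theta t)|^2d\theta\le2b^{-sn}$. Therefore
$$\int_1^2\int_{b^n}^{b^{n+1}}|\widehat{\nu_\theta}(\xi)|^2\,d\xi\,d\theta\le2b\cdot b^{(\varepsilon-s)n}.$$
Since $\varepsilon<s/2$, for almost every $\theta$ the measure $\nu_\theta$ has a density $f$ in the Sobolev space $H^{s/4}$.

Next put $\Delta_n(\theta)^2=\sum_{h\in\mathbb Z\setminus\{0\}}h^{-2}|\psi_n(h\theta)|^2$. Its integral over $[1,2]$ is at most $4b^{-sn}$, so $\sum_nn^{-2}b^{sn}\Delta_n^2<\infty$ almost everywhere. Fix $\theta$ with both properties. Then $\Delta_n\le Cnb^{-sn/2}$.

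Take a smooth compactly supported probability density $\chi$. Put $\chi_j(x)=b^j\chi(b^jx)$ and $f_j=f*(\chi_{j+1}-\chi_j)$ for $j\ge0$. The $f_j$ are supported in one bounded interval, and
$$\|f_j\|_1\le C\|f_j\|_2\le Cb^{-sj/4},\qquad\|f_j'\|_2\le Cb^j.$$
Self-similarity gives
$$f_{n+l}(x)=b^n\,\mathbb Ef_l(b^nx-X_n-\theta Y_n).$$

The function $\Pi(t)=\sum_{k\in\mathbb Z}|f_l(t-k)|$ is periodic and Lipschitz. It has mean $\|f_l\|_1$, and $\|\Pi'\|_{L^2[0,1]}\le Cb^l$. The variable $X_n$ is an integer and takes each value with probability at most $b^{(\varepsilon-1)n}$. Expanding $\Pi$ in its Fourier series and using Cauchy–Schwarz, we get
$$\begin{aligned}|f_{n+l}(x)|&\le b^{\varepsilon n}\,\mathbb E\,\Pi(b^nx-\theta Y_n)\\&\le b^{\varepsilon n}\big(\|f_l\|_1+\|\Pi'\|_{L^2[0,1]}\Delta_n\big)\\&\le Cb^{\varepsilon n}\big(b^{-sl/4}+nb^{\,l-sn/2}\big).\end{aligned}$$
Given $j$, take $n=\lceil j/(1+s/4)\rceil$ and $l=j-n=sn/4+O(1)$. Then
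$$\|f_j\|_\infty\le Cb^{\varepsilon n}\big(b^{-s^2n/16}+nb^{-sn/4}\big).$$
This is summable in $j$. So $f*\chi_j$ converges uniformly, and its limit is a continuous density. ∎

### 3.2. Smooth slopes and their neighbours

Put $\Lambda=P\times P'$. Since $|\Lambda|>M$, both $P$ and $P'$ have at least two elements. Fix positive $u\in P-P$ and $u'\in P'-P'$.

The next lemma follows the method of [SS], including the Erdős–Kahane argument used there.

**Lemma 8.** Let $b=M^k$ and $V=\Lambda[M,r]$, where $r\le k$ and $|\Lambda|^{r-1}>b$. For every $\lambda$ outside a set of dimension zero, $\pi_\lambda\mu(b,V)$ has a density in $H^\gamma$ for some $\gamma>0$.

*Proof.* The measure equals $\nu*\sigma$, where
$$\nu=\pi_\lambda\mu(b,M\cdot\Lambda[M,r-1]),\qquad\sigma=\pi_\lambda\mu(b,\Lambda).$$
For irrational $\lambda$, (2) shows that $\nu$ has finite energy of every order less than 1. That is, $\int|\hat\nu(\xi)|^2|\xi|^{-\kappa}d\xi<\infty$ for all $\kappa\in(0,1)$. It thus suffices to show that, for $\lambda$ outside a set of dimension zero, $\hat\sigma(\xi)=O(|\xi|^{-\kappa})$ for some $\kappa>0$. We may restrict $\lambda$ to a bounded interval.

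Let $N_n(x)$ count the $j\in\{1,\dots,n\}$ with $\|xb^{-j}\|\ge1/(2b)$. The product formula for $\hat\sigma$ gives a constant $c\in(0,1)$ such that
$$|\hat\sigma(\xi)|\le c^{\,N_n(u\xi)+N_n(u'\lambda\xi)}.$$
Let $r_j$ be a nearest integer to $xb^{-j}$. Given $r_j$, there are at most $b+2$ possibilities for $r_{j-1}$. If $\|xb^{-j}\|<1/(2b)$, then $r_{j-1}=br_j$. So for $x=O(b^n)$ with $N_n(x)\le\varepsilon n$, the number of possible $r_0$ is
$$O\Big(\sum_{i\le\varepsilon n}\binom ni(b+2)^i\Big)=O(e^{h(\varepsilon)n}),$$
where $h(\varepsilon)\to0$ as $\varepsilon\to0$.

Suppose some $\xi\in[b^{n-1},b^n]$ has $N_n(u\xi)+N_n(u'\lambda\xi)\le\varepsilon n$. Taking the quotient of $u'\lambda\xi$ by $u\xi$, we see that $\lambda$ lies in one of $O(e^{2h(\varepsilon)n})$ fixed intervals of length $O(b^{-n})$. The set of $\lambda$ for which this happens for infinitely many $n$ has dimension at most $2h(\varepsilon)/\log b$. For every other $\lambda$, $\hat\sigma$ has power decay. Let $\varepsilon\to0$. ∎

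The next lemma uses entropy with respect to randomly translated partitions, as in [V].

**Lemma 9.** Let $V\subset\mathbb Z^2$ be finite, and suppose that $\pi_{\lambda_*}\mu(b,V)$ has a density $f\in H^\gamma$, where $0<\gamma\le1$. There is $C$ such that, whenever $0<\varepsilon\le1$ and $|\lambda-\lambda_*|\le\varepsilon$,
$$\liminf_{n\to\infty}\frac{\log|\pi_\lambda V[b,n]|}{n\log b}\ge1-C\varepsilon^{\gamma/2}.$$

*Proof.* Let $S\sim\mu(b,V)$ and $S_\lambda=\pi_\lambda S$. Choose $l\ge0$ with $b^l\le\varepsilon^{-1/2}<b^{l+1}$. For $t\in\mathbb R$, let $p_t$ be the law of
$$J=\lfloor b(b^lS_\lambda+t)\rfloor.$$
Let $\bar p_t$ be obtained by averaging $p_t$ over each block $\{bi,\dots,bi+b-1\}$. The conditional entropy $h(t)=H(J\mid\lfloor J/b\rfloor)$ has period 1. Using $\log x\le x-1$ and $p_t\le b\bar p_t$, we have
$$\log b-h(t)=\sum p_t\log(p_t/\bar p_t)\le b\,\|p_t-\bar p_t\|_1.$$

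With $\lambda_*$ in place of $\lambda$, the last norm is at most
$$2\sup_{|y|\le b^{-l}}\|f-f(\cdot+y)\|_1\le Cb^{-\gamma l}.$$
Also $|S_\lambda-S_{\lambda_*}|\le C\varepsilon$. So for $t$ uniform in $[0,1]$, the two versions of $J$ differ with probability at most $Cb^l\varepsilon$. It follows that
$$\bar h:=\int_0^1h(t)\,dt\ge\log b-C(b^{-\gamma l}+b^l\varepsilon)\ge\log b-C\varepsilon^{\gamma/2}.$$

Let $U$ be uniform in $[0,1]$ and independent of $S$. Put $J_j=\lfloor b^j(S_\lambda+U)\rfloor$, so that $J_j=\lfloor J_{j+1}/b\rfloor$. For $j\ge l$ we can write
$$b^j(S_\lambda+U)=b^lS'_\lambda+t.$$
Here $t$ is a function of $U$ and the first $j-l$ digits of $S$, and is uniform modulo 1. The variable $S'$ is a copy of $S$ independent of these data. Conditioning on these data can only lower entropy, so $H(J_{j+1}\mid J_j,U)\ge\bar h$.

The chain rule gives $H(J_n\mid U)\ge(n-l)\bar h$. On the other hand, $b^nS_\lambda$ is within a bounded distance of $\pi_\lambda V[b,n]$. So, given $U$, the variable $J_n$ takes at most $C|\pi_\lambda V[b,n]|$ values. The lemma follows. ∎

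### 3.3. Opening an exact overlap

Theorem 4 follows from this stronger statement.

**Theorem 4′.** Let $\mathcal O$ be the set of $\lambda$ such that $(M^n,\pi_\lambda\Lambda[M,n])$ is stable for some $n$. Then $\mathcal O$ is open and dense in $\mathbb R$.

*Proof.* Openness follows from Lemma 5(2). Let $I$ be a nonempty open interval.

**Step 1: an exact overlap with slope in $I$.** Fix $\lambda\in I$. The $|\Lambda|^m$ points of $\Lambda[M,m]$ project under $\pi_\lambda$ into an interval of length $O(M^m)$. So the largest number of them projecting into one unit interval tends to infinity with $m$. At most two such points share a second coordinate. Hence two of them differ by $(-a,c)$ with $|\lambda c-a|\le1$ and $c$ arbitrarily large.

We may therefore fix $m_0$ and
$$(-a_0,c_0)\in\Lambda[M,m_0]-\Lambda[M,m_0],\qquad c_0>0,\quad a_0/c_0\in I.$$

**Step 2: exact overlaps close to a smooth slope.** Take $k$ large and put $b=M^k$ and $r=k-m_0$. Then $|\Lambda|^{r-1}>b$, and all the numbers
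$$\frac1{c_0}\Big(a_0+u\sum_{j\ge1}\omega_jb^{-j}\Big),\qquad\omega_j\in\{0,1\}, \tag{3}$$
lie in $I$. Split
$$\Lambda[M,k]=V+V',\qquad V=\Lambda[M,r],\quad V'=M^r\Lambda[M,m_0].$$
The numbers (3) form a set of positive dimension. By Lemma 8, one of them, say $\lambda_*$, satisfies the hypothesis of Lemma 9 for $V$. Fix its sequence $(\omega_j)$.

The set $V'-V'$ contains $0$, $M^r(-a_0,c_0)$ and $M^r(-u,0)$. Thus, for each $m$, the set $V'[b,m]$ contains two points $v$ and $v+(-a,c)$, where
$$a=M^r\Big(a_0b^{m-1}+u\sum_{j=1}^{m-1}\omega_jb^{m-1-j}\Big),\qquad c=M^rc_0b^{m-1}.$$
Here $a/c\in I$ and $|a/c-\lambda_*|=O(b^{-m})$.

Put $s=\log2/(m\log b)$. The error in Lemma 9 at $\lambda=a/c$ is exponentially small in $m$, while $s^2$ has order $m^{-2}$. So we can fix $m$ with
$$\liminf_{n\to\infty}\frac{\log|\pi_{a/c}V[b,n]|}{n\log b}>1-\frac{s^2}{32}. \tag{4}$$

**Step 3: a stable auxiliary system.** Take $n$ large and put $R=b^{mn}$. The integers $cx+ay$, for $(x,y)\in V[b,mn]$, lie in an interval of length $O(R)$. By (4), some block of $R$ consecutive integers contains at least $R^{1-s^2/32}$ of them. So there are $g_0\in\mathbb Z$, a set $G\subset\{0,\dots,R-1\}$ with $|G|\ge R^{1-s^2/32}$, and points $(x_g,y_g)\in V[b,mn]$ such that
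$$cx_g+ay_g=g_0+g\qquad(g\in G). \tag{5}$$

Let $E=\{0,1\}[b^m,n]$, so that $|E|=2^n=R^s$. By Proposition 7 and Lemma 6, there are $\theta\in[1,2]$ and $j$ such that $(R^j,G[R,j]+\theta E[R,j])$ is stable. Replace $n$ by $nj$ and $G$ by $G[R,j]$. Property (5) persists, with a new $g_0$, by concatenating digits. We may thus assume that $(R,G+\theta E)$ is stable.

**Step 4: changing the slope.** Put $v^*=v\sum_{i=0}^{n-1}b^{mi}$. The set $\Lambda[M,kmn]=V[b,mn]+V'[b,mn]$ contains all the points
$$(x_g,y_g)+v^*+e(-a,c),\qquad g\in G,\ e\in E.$$
Let
$$\lambda_N=\frac ac+\frac{\theta R^{-N}}{c^2},\qquad G_N=\Big\{g+\frac{\theta R^{-N}y_g}{c}:g\in G\Big\}.$$
By (5), the map $c\,\pi_{\lambda_N}$ sends these points onto a translate of $G_N+R^{-N}\theta E$.

For large $N$, the pair $(R,G_N+\theta E)$ is stable by Lemma 5(2). Hence $(R,G_N+R^{-N}\theta E)$ is stable by Lemma 5(3). By Lemma 5(1) and (2), so is $(R,\pi_{\lambda_N}\Lambda[M,kmn])$. Thus $\lambda_N\in\mathcal O\cap I$ for large $N$. ∎

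## 4. The zeta-star correspondence at small scales

A *word* is a finite sequence $w=(k_1,\dots,k_r)$ of positive integers. Its weight is $|w|=\sum k_i$. Juxtaposition denotes concatenation, and $\mathbf k|r$ is the prefix of $\mathbf k$ of length $r$. For $k_1\ge2$ and $n\ge1$, put
$$c_n(w)=\sum_{n_1\ge\dots\ge n_r\ge n}\ \prod_{i=1}^r(n/n_i)^{k_i}\ \ge1.$$
Separating the terms whose last variable equals $n$ gives, for $j\in\mathbb N$,
$$c_n(wj)=c_n(w)+\Big(\frac n{n+1}\Big)^{|w|+j}c_{n+1}(wj). \tag{6}$$
The cases $n=1,2$ appear in [L1, L2], and [L2] identifies the role of the ratio $2/3$.

For infinite sequences, define $c_n$ as the increasing limit along prefixes. Thus $c_1$ is $\zeta^\star$ on words and $\eta$ on $\mathcal T$.

Call a finite or infinite sequence *regular* if $k_1\ge2$ and $\sum(k_i-1)\ge5$. All but countably many elements of $\mathcal T$ are regular.

**Lemma 10.** For $n\le4$, the function $c_n$ is bounded on the set of all extensions of a given regular word. If $\mathbf k$ is infinite and regular and $n\le3$, then
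$$\sup\{|c_n(w)-c_n(\mathbf k)|:\ w\text{ a finite or infinite extension of }\mathbf k|r\}\longrightarrow0\quad(r\to\infty). \tag{7}$$

*Proof.* For every $j$ and every $m\ge n$,
$$\sum_{m\ge m_1\ge\dots\ge m_j\ge n}\ \prod_{i}\frac n{m_i}\le\prod_{l=n+1}^m\Big(1-\frac nl\Big)^{-1}=\binom mn\le m^n.$$
Let $w=(k_1,\dots,k_r)$ be regular. Replacing the entries of a further word $v$ by 1 can only increase $c_n(wv)$. Hence, for $n\le4$,
$$c_n(wv)\le n^{|w|}\sum_{n_1\ge\dots\ge n_r\ge1}\frac{n_r^n}{n_1^{k_1}\cdots n_r^{k_r}}\le n^{|w|}\sum_{n_1\ge\dots\ge n_r\ge1}\frac1{n_1^2n_2\cdots n_r}<\infty.$$
Statement (7) follows by summing (6) along an extension. ∎

For a finite or infinite sequence put $\beta(\mathbf k)=\sum_j2^{-(k_1+\dots+k_j)}$. By the order theorem quoted in §1, $\Phi=\eta\circ\beta^{-1}$ is an increasing bijection $(0,\frac12)\to(1,\infty)$, hence a homeomorphism. The infinite extensions of a word $w$ correspond to the interval $I_w=(\beta(w),\beta(w)+2^{-|w|}]$.

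**Lemma 11.** If $w_0$ is a regular word, then $\Phi$ is bi-Lipschitz on $I_{w_0}$.

*Proof.* Let $w$ extend $w_0$. By (6) and Lemma 10, the interval $\Phi(I_w)$ has endpoints $\zeta^\star(w)$ and $\eta(w11\cdots)$. Its length is $\sum_{j\ge1}2^{-|w|-j}c_2(w1^j)$, which lies between $|I_w|$ and $C|I_w|$. Every open subinterval of $I_{w_0}$ is a countable disjoint union of intervals $I_w$, so it satisfies the same bounds. ∎

Let $A(L)$ be the set of words of weight $L$ with entries in $A$. Choose independent entries $k\in A$ with probabilities $2^{-kd_A}$. Then $|A(L)|2^{-Ld_A}$ is the probability that some partial sum equals $L$. Together with the renewal theorem, this gives
$$|A(L)|\le2^{Ld_A}\ \text{ for all }L,\qquad|A(L)|\ge c\,2^{Ld_A}\ \text{ for large multiples }L\text{ of }\gcd A. \tag{8}$$

For $v\in A(L)$ put $\langle v\rangle=2^L\beta(v)$. These are distinct integers in $\{0,\dots,2^L-1\}$. Call their set $P_A(L)$. Concatenation gives $P_A(L)[2^L,n]\subset P_A(nL)$.

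**Proof of $\dim X_A=d_A$ and of the upper bound in Theorem 1.** The intervals $[\beta(v),\beta(v)+2^{-n}]$, for words $v$ over $A$ with $0\le|v|\le n$, cover $\beta(A^{\mathbb N})$. By (8), this set has upper box dimension at most $d_A$. It contains the base-$2^L$ Cantor set with digits $P_A(L)$, whose dimension is $L^{-1}\log_2|A(L)|$. So its Hausdorff and box dimensions both equal $d_A$.

By Lemma 11, $X_A$ is the union of a countable set and countably many bi-Lipschitz images of $\beta(A^{\mathbb N})$. Hence $\dim X_A=d_A$ and $\dim(X_A\times X_B)\le d_A+d_B$. The upper bound follows because $F$ is locally Lipschitz. ∎

## 5. The available slopes

For regular sequences $w,w'$, finite or infinite, define
$$\lambda(w,w')=\frac{F_y(c_1(w),c_1(w'))\,c_2(w')}{F_x(c_1(w),c_1(w'))\,c_2(w)},\qquad\Psi=\log|\lambda|.$$
The sign of $\lambda$ is constant. We will see in §6 that $F$ acts on binary digits at small scales like $\pi_\lambda$.

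**Proposition 12.** Let $w_0$ and $w_0'$ be regular words over $A$ and $B$. The set
$$\Sigma=\{\lambda(\mathbf k,\mathbf k'):\ \mathbf k\in w_0A^{\mathbb N},\ \mathbf k'\in w_0'B^{\mathbb N}\}$$
contains an irrational number. If (a), (b) or (c) holds, it contains an interval.

*Proof.* Fix such $\mathbf k,\mathbf k'$. Put $\rho=2/3$, $\kappa=c_3(\mathbf k)/c_2(\mathbf k)$ and $\kappa'=c_3(\mathbf k')/c_2(\mathbf k')$.

By (6), appending an entry $j$ to $w$ increases $c_2$ by $\rho^{|w|+j}c_3(wj)$. It changes $c_1$ by only $O(2^{-|w|-j})$. The function $\log|F_y/F_x|$ is $C^1$. So by (7) and the mean value theorem, for each $\delta>0$ and all large $r$, the following hold whenever $w$ extends $\mathbf k|r$ and $w'$ extends $\mathbf k'|r$:
$$\begin{aligned}\Psi(wj,w')-\Psi(w,w')&=-\kappa\rho^{|w|+j}(1+e)&&(w\text{ finite}),\\\Psi(w,w'j)-\Psi(w,w')&=\kappa'\rho^{|w'|+j}(1+e')&&(w'\text{ finite}),\end{aligned} \tag{9}$$
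with $|e|,|e'|\le\delta$. By (7), $\Psi$ is continuous in the product topology and along prefixes.

*An irrational value.* Take $a<a'$ in $A$ and $w=\mathbf k|r$. Summing (9) with $\delta$ small gives
$$\Psi(waa\cdots,\mathbf k')\ne\Psi(wa'a'\cdots,\mathbf k'),$$
because $\rho^a/(1-\rho^a)>\rho^{a'}/(1-\rho^{a'})$. Since $\mathbf k$ was arbitrary, $\Psi(\cdot,\mathbf k')$ is constant on no nonempty open subset of $w_0A^{\mathbb N}$. By Baire's theorem it takes uncountably many values.

For the interval, take $\delta=0.001$ and let $t$ be a target value for $\Psi$.

*Cases (a) and (b).* Exchanging the variables replaces $\lambda$ by $1/\lambda$, so we may assume that the condition concerns $A$. Keep $w'=\mathbf k'$, start from $w=\mathbf k|r$, and put
$$z=\frac{\Psi(w,\mathbf k')-t}{\kappa\rho^{|w|}}.$$
Appending $j$ replaces $z$ by $(3/2)^jz-1-e$.

- In case (a), suppose $z\in[0.9,1.9]$. Choose the least $j\ge1$ with $(3/2)^jz\ge1.91$. Then $j\le2$ and $(3/2)^jz\le2.865$, so the new $z$ is again in $[0.9,1.9]$.
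- In case (b), suppose $z\in[0.16,0.78]$. Choose the least $j\ge2$ with $(3/2)^jz\ge1.17$. Then $j\le5$ and $(3/2)^jz\le1.755$, so the new $z$ is again in $[0.16,0.78]$.

Thus, for an interval of targets $t$, we can continue forever with $z$ bounded. The limiting sequence has $\Psi=t$.

*Case (c).* Start from $w=\mathbf k|r$ and $w'=\mathbf k'|r$, and suppose $x=|\Psi(w,w')-t|$ is small and positive. If $\Psi>t$, append to $w$ the integer $j$ for which
$$y=\kappa\rho^{|w|+j}\in(1.01x,\,1.515x].$$
If $\Psi<t$, do the same with $w'$ and $\kappa'$.

By (9), the sign of $\Psi-t$ changes. Its new absolute value is positive and at most $1.001y-y/1.515<0.341y$. Repeat the procedure. It extends $w$ and $w'$ alternately, and the successive values of $y$ satisfy
$$y_{i+1}<0.517\,y_i,\qquad y_{i+2}<0.268\,y_i<\rho^3y_i.$$
The entry $j$ appended at step $i+2$ satisfies $\rho^j=y_{i+2}/y_i$, so $j\ge4$. The first two entries are at least 4 if the initial $x$ is small enough. So every step is allowed, and the limiting pair has $\Psi=t$. ∎

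## 6. Proofs of the main results

Write $F(w,w')$ for $F(\zeta^\star(w),\zeta^\star(w'))$.

**Lemma 13.** Let $w_0,w_0'$ and $\Sigma$ be as in Proposition 12. Let $\lambda\in\Sigma$, $L\in\mathbb N$ and $\delta>0$. There are $\kappa_0\ne0$ and words $w_1,w_1'$ over $A,B$, of equal weight and extending $w_0,w_0'$, with the following property. If $w,w'$ extend $w_1,w_1'$ and $|w|=|w'|$, then for all $v\in A(L)$ and $v'\in B(L)$,
$$F(wv,w'v')-F(w,w')=\kappa_02^{-|w|-L}\big(\langle v\rangle+\lambda\langle v'\rangle+e\big),\qquad|e|\le\delta. \tag{10}$$

*Proof.* Write $\lambda=\lambda(\mathbf k,\mathbf k')$. By (6) and (7), uniformly for $w$ extending $\mathbf k|r$,
$$\zeta^\star(wv)-\zeta^\star(w)=2^{-|w|-L}\langle v\rangle\,(c_2(\mathbf k)+o(1))\qquad(r\to\infty).$$
The same holds for $\mathbf k'$. For large $r$, the mean value theorem gives (10) with $\kappa_0=F_x(\eta(\mathbf k),\eta(\mathbf k'))\,c_2(\mathbf k)$. Take $w_1$ and $w_1'$ to be repetitions of $\mathbf k|r$ and $\mathbf k'|r$ with the same total weight. ∎

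**Proof of Theorem 2.** Fix any regular words $w_0,w_0'$ over $A,B$. By (8), there is $L$ with $|A(L)||B(L)|>2^L$. Apply Theorem 4′ in base $2^L$ to $P_A(L)$ and $P_B(L)$. By Proposition 12, $\Sigma$ contains an interval, so there is $\lambda\in\Sigma\cap\mathcal O$. After replacing $L$ by a multiple, the pair
$$\big(2^L,\ P_A(L)+\lambda P_B(L)\big)$$
is stable, say with data $W,\delta$. Apply Lemma 13 with these $\lambda,L,\delta$.

For a target $t$, put
$$z=\frac{2^{|w|}\,(t-F(w,w'))}{\kappa_0}.$$
By (10), appending $(v,v')$ replaces $z$ by $2^Lz-\langle v\rangle-\lambda\langle v'\rangle-e$. If $z\in W$, then (1) lets us choose $(v,v')$ so that the new $z$ is in $W$, whatever the error $e$ is. Since $W$ is bounded, continuing forever gives $F(w,w')\to t$. Hence
$$F(w_1,w_1')+\kappa_02^{-|w_1|}W\ \subset\ F\big(\eta(w_0A^{\mathbb N})\times\eta(w_0'B^{\mathbb N})\big),$$
and the left side contains an interval.

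Every prefix of an element of $\mathcal T\cap A^{\mathbb N}$ extends to a regular word over $A$, and likewise for $B$. By continuity of $\Phi$ and $F$, such intervals occur arbitrarily close to every point of $F(X_A\times X_B)$. ∎

**Proof of the lower bound in Theorem 1.** We pass from linear to nonlinear images in the spirit of [PS, HS]. Choose an irrational $\lambda\in\Sigma$, and let $0<\alpha<\alpha'<\min(1,d_A+d_B)$. By (8), there is $L$ such that $V=P_A(L)\times P_B(L)$ has more than $2^{L\alpha'}$ elements.

Put $H=9+4|\lambda|$, and let $\Gamma$ be a maximal $H$-separated subset of $\pi_\lambda V[2^L,n]$. Intervals of length $O(2^{-Ln})$ centred at the points of $2^{-Ln}\Gamma$ cover the support of $\pi_\lambda\mu(2^L,V)$. By (2), $|\Gamma|\ge c\,2^{Ln\alpha'}$. Take $n$ large, replace $L$ by $nL$, and put $M=2^L$. We then have an $H$-separated set
$$\Gamma\subset P_A(L)+\lambda P_B(L),\qquad|\Gamma|\ge M^\alpha.$$

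Fix a pair $(v,v')$ representing each element of $\Gamma$, and apply Lemma 13 with $\delta=1$. Each sequence $(x_i)\in\Gamma^{\mathbb N}$ gives a point
$$F(w_1,w_1')+\kappa_02^{-|w_1|}\sum_{i\ge1}M^{-i}(x_i+e_i)$$
of $F(X_A\times X_B)$. Here $|e_i|\le1$, and $e_i$ depends only on $x_1,\dots,x_i$. If two sequences first differ at place $i$, the two series differ by at least
$$M^{-i}\Big(H-2-\frac{2(1+|\lambda|)M+2}{M-1}\Big)\ge M^{-i}.$$
By the mass distribution principle, these points form a set of dimension at least $\log|\Gamma|/\log M\ge\alpha$. ∎

**Proof of Corollary 3.** By Theorem 1, $\dim D_q=\log_2\tau_q$ and $\dim T_p=\log_2\alpha_p$, where $\alpha_p>1$ solves $x^{p-1}(x-1)=1$. All $\alpha_p$ and $\tau_q$ are algebraic units, so no product of two of them equals 2. Thus $\dim X+\dim Y\ne1$.

If $\dim X+\dim Y<1$, Theorem 1 gives $\dim F(X\times Y)<1$. Taking closures does not change this, because $\overline{T_p}\setminus T_p$ is countable: it consists of $1$ and values of finite depth [LY1, Theorem 1.2].

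It remains to list the pairs with dimension sum greater than 1, and to check that Theorem 2 applies to each.

*The pair $D_p,D_q$.* Here $\tau_p\tau_q\ge\tau_2^2>2$, and (a) holds.

*The pair $T_p,D_q$.* Again (a) holds. Put $x=2/\tau_q$. Since $\tau_q^q(2-\tau_q)=1$, we have $x-1=\tau_q^{-q-1}$. Therefore
$$\alpha_p\tau_q>2\iff x^{p-1}(x-1)<1\iff2^{p-1}<\tau_q^{\,p+q}.$$
Equivalently, $p<(q+1)/(1-\log_2\tau_q)-q$. The asymptotic in §1 follows from $2-\tau_q\sim2^{-q}$.

*The pair $T_2,T_q$.* Here (b) holds. Since $\alpha_2=\tau_2$ is the golden ratio, the condition is $2^{q-1}<\tau_2^{\,q+2}$. This holds exactly for $q\le7$.

*The pair $T_p,T_q$ with $3\le p\le q$.* The sequence $\alpha_p$ decreases. Substitution in the defining equations gives
$$1.46<\alpha_3<1.47,\qquad1.38<\alpha_4<1.39,\qquad\alpha_5<1.33.$$
Hence $\alpha_3\alpha_4>2$, while $\alpha_3\alpha_5<2$ and $\alpha_4^2<2$. The only pairs are $(3,3)$ and $(3,4)$, and both satisfy (c). ∎

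**Remark.** Conditions (a)–(c) are used only to ensure that $\Sigma$ meets $\mathcal O$. I do not know whether Theorem 2 holds for arbitrary $A,B$ without them.

## References

- [HMO] M. Hirose, H. Murahara, T. Onozuka, *Multiple zeta-star values for indices of infinite length*, J. Math. Soc. Japan, doi:10.2969/jmsj/92569256; arXiv:2309.09201.
- [Ho] M. Hochman, *On self-similar sets with overlaps and inverse theorems for entropy*, Ann. of Math. 180 (2014).
- [HS] M. Hochman, P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012).
- [L1] J. Li, *The topology of the set of multiple zeta-star values*, arXiv:2309.07569.
- [L2] J. Li, *The derivative function of the zeta-star correspondence*, arXiv:2609.31249.
- [LY1] J. Li, S. Yang, *Arithmetic sums and products of infinite multiple zeta-star values*, arXiv:2603.26399.
- [LY2] J. Li, S. Yang, *Mixed sums of infinite multiple zeta-star values with restricted indices*, arXiv:2610.29100.
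- [MY] C. G. Moreira, J.-C. Yoccoz, *Stable intersections of regular Cantor sets with large Hausdorff dimensions*, Ann. of Math. 154 (2001), 45–96.
- [PS] Y. Peres, P. Shmerkin, *Resonance between Cantor sets*, Ergodic Theory Dynam. Systems 29 (2009).
- [Sh] P. Shmerkin, *On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions*, Ann. of Math. 189 (2019), 319–391.
- [SS] P. Shmerkin, B. Solomyak, *Absolute continuity of self-similar measures, their projections and convolutions*, Trans. Amer. Math. Soc. 368 (2016).
- [T] Y. Takahashi, *Sums of two homogeneous Cantor sets*, Trans. Amer. Math. Soc. 372 (2019).
- [V] P. Varjú, *Absolute continuity of Bernoulli convolutions for algebraic parameters*, J. Amer. Math. Soc. 32 (2019).
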